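\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\tch}{\widetilde{\mathrm{ch}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Modified characters of affine superalgebras\\ and orthogonality to theta functions}
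\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section*{Abstract}
We give a short proof of the theorem of Kac and Wakimoto on the $SL_2(\ZZ)$-invariance of the modified characters of principal admissible modules over $\widehat{s\ell}_{2|1}$ and $\widehat{osp}_{3|2}$, and of the corresponding $N=2$ and $N=3$ modules, including the transformation matrices. We show that Zwegers' modification subtracts from an Appell function its orthogonal projection on the space of theta functions. The modified functions are therefore determined by their residues, and the transformation formulae reduce to a finite geometric sum.

\section{Introduction}

Let $\fg$ be one of the Lie superalgebras $s\ell_{2|1}$ (\emph{type A}) and $osp_{3|2}$ (\emph{type B}). Its dual Coxeter number $h^\vee$ is $1$ and $\frac12$ respectively. To an atypical integrable module of level $m\in\ZZ_{\geq0}$ over the affinization $\widehat\fg$, and a positive integer $M$, one attaches finitely many principal admissible modules of level $\frac{m+h^\vee}{M}-h^\vee$. Their normalized characters are functions of $(\tau,z_1,z_2,t)\in\CC^4$, $\Im\tau>0$, and the generators of $SL_2(\ZZ)$ act on these variables by
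\begin{equation}\label{eq:action}
S\cdot(\tau,z_1,z_2,t)=\Bigl(-\frac1\tau,\frac{z_1}\tau,\frac{z_2}\tau,t-\frac{z_1z_2}\tau\Bigr),\qquad
T\cdot(\tau,z_1,z_2,t)=(\tau+1,z_1,z_2,t).
\end{equation}

By the character formula proved in \cite{GK}, each of these characters is a fraction. The denominator is made of Jacobi theta functions. The numerator is a combination of two Appell functions (mock theta functions of rank one) in the variable $M\tau$, and in general it is not modular. Kac and Wakimoto \cite{KW1}, \cite{KW2} defined the \emph{modified} characters by adding to the Appell functions the real analytic corrections of Zwegers \cite{Z}. The main theorem of \cite{KW2} (Theorems 2.9 and 5.12 there) says that the modified characters, supercharacters and their twisted versions span an $SL_2(\ZZ)$-invariant space, and gives the matrices of $S$ and $T$. The hypothesis is $\gcd(M,2m+2)=1$ or $m=0$ in type A, and $\gcd(M,4m+2)=1$ in type B.

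The proof in \cite{KW2} has two stages, each carried out separately for the two types. For $M=1$, the failure of $S$-invariance of the Appell function is characterized by holomorphy and two difference equations, and the same three properties are verified for the correction. This replaces the Mordell integrals of \cite{Z}; see also \cite{KW3}. For general $M$, the Appell series, the series $R_j$ of Zwegers and the theta series are each split along arithmetic progressions and reassembled.

Other proofs of the first stage are known. One can use the theory of indefinite theta series \cite{Z}, \cite{ABMP}, and a proof by Poisson summation was announced in \cite{L}. The most transparent approach known to us, and the closest to ours, is that of Eguchi and Sugawara \cite{ES}. They identify the modified Appell function of integer degree with a visibly modular Poincar\'e series over $\ZZ\tau+\ZZ$. They also express the completed characters of the $SL(2)/U(1)$ model as finite Fourier transforms of partial sums of such a series. There the work lies in transforming one series into the other.

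In the present paper no second series is needed. We fix $z_1-z_2$, so that the modified Appell function is meromorphic in the remaining variable, and prove that \emph{it is orthogonal to all holomorphic theta functions} (Theorem \ref{th:orth}). The only integral to be evaluated is the one that defines the error function. Orthogonality is unaffected by a change of basis of the period lattice, by passage to a sublattice, and by rational shifts, and a function with this property is determined by its residues. Hence all the transformation formulae, for all $M$ and both types at once, can be read off from the residues, to which the correction does not contribute (Theorems \ref{th:num} and \ref{th:main}). The treatment of the numerators uses no Mordell integrals, no Poisson summation, no differential or difference equations for the correction, and not even the modular transformation law of theta functions. The $N=2$ and $N=3$ formulae follow by restriction to $z_1+z_2=0$ (Theorem \ref{th:sca}).

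The tools are classical: the translation operators and the invariant scalar product on theta functions \cite{Mu}, \cite{EZ}, and the unfolding of a Poincar\'e series. Appell functions are treated as averages over translations in \cite{DMZ}. Residues are compared in \cite{Z} and in \cite[Lemma 1.1]{KW2}, where this gives modularity up to a holomorphic term, and the permutation of the poles in Lemma \ref{lem:symbol} parallels the permutation of the summands in \cite{ES}. We have not found Theorem \ref{th:orth}, which removes the holomorphic term, in the literature.

The modified characters are defined in \cite{KW2} by explicit formulae, which we recall, so no representation theory enters the proofs. The only quoted results are the transformation laws of $\eta$ and of the four Jacobi functions $\vartheta_{ab}$. They are needed for the denominators and are stated in the Appendix. Three constants printed in \cite{KW2} need an adjustment; see Remark \ref{rem:misprints}.

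\section{Orthogonality properties of the modified mock theta functions}
\label{sec:1}

Throughout, $\e(x)=e^{2\pi ix}$, $q=\e(\tau)$, $y=\Im\tau>0$, and
\[ z_1=u+v,\qquad z_2=u-v .\]
Let $p\in\frac12\ZZ_{>0}$, $\nu\in p+\ZZ$, and $\sigma=\e(p)=\e(\nu)=\pm1$. The two types correspond to the following values, where $s\in\{0,\dots,m\}$ labels the integrable weight:
\[
\text{type A:}\quad p=m+1,\ \ \nu=-s,\ \ \sigma=1;\qquad\quad
\text{type B:}\quad p=m+\tfrac12,\ \ \nu=\tfrac12,\ \ \sigma=-1.
\]
The Appell function and the theta series ($r\in p+\ZZ$) are
\begin{align*}
A(\tau,z_1,z_2)&=\sum_{n\in\ZZ}\sigma^n\,\frac{q^{pn^2+\nu n}\,\e(pn(z_1+z_2)+\nu z_1)}{1-q^n\e(z_1)},\\
\Theta_r(\tau,2u)&=\sum_{n\in\ZZ}\sigma^nq^{(r+2pn)^2/4p}\,\e((r+2pn)u).
\end{align*}
With $E(x)=2\int_0^xe^{-\pi\xi^2}d\xi$, put
\[
x_r=\Bigl(r-2p\,\frac{\Im v}{y}\Bigr)\sqrt{\frac yp},\qquad
c_r=\tfrac12\bigl(\sgn(r-\nu+\tfrac12)-E(x_r)\bigr).
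\]
The modified Appell function and the modified numerator are
\begin{align}
\tA(\tau,z_1,z_2)&=A(\tau,z_1,z_2)-\sum_{r\in p+\ZZ}c_r\,q^{-r^2/4p}\,\e(rv)\,\Theta_r(\tau,2u),\label{eq:tA}\\
\tPhi(\tau,z_1,z_2)&=\tA(\tau,z_1,z_2)-\sigma\tA(\tau,-z_2,-z_1).\label{eq:tPhi}
\end{align}
Convergence is checked in the proof of Theorem \ref{th:orth}.

\begin{remark}
The function $\e(pt)\tPhi$ is the function $\tPhi^{[m;s]}$ of \cite{KW2} in type A, and $\tPhi^{[B;m]}$ in type B. Indeed, $\Theta_{r+2p}=\sigma\Theta_r$ and $\Theta_r(\tau,-2u)=\Theta_{-r}(\tau,2u)$, so the total correction in \eqref{eq:tPhi} is
\[
-\frac12\sum_{j=\nu}^{\nu+2p-1}R_j\cdot(\Theta_j-\sigma\Theta_{-j})(\tau,2u),\qquad
R_j=2\sum_{r\in j+2p\ZZ}\sigma^{\frac{r-j}{2p}}c_r\,q^{-r^2/4p}\e(rv).
\]
The substitution $n=-r$ in the series of \cite{KW2} gives $R_{j;m+1}=-R_j$ and $R^{[B]}_{j,p}=R_{2p-j}$. In type B one also uses $\Theta_{2p-j}=-\Theta_{-j}$ and $A(\tau,-z_2,-z_1)=-A(\tau,z_2,z_1)$; the last equality follows by changing the sign of the summation index.
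\end{remark}

Fix $\tau$ and a rational number $\kappa>0$. Introduce a weight and, for $a,b\in\QQ$, operators on functions of $u\in\CC$:
\[
w(u)=e^{-4\pi\kappa(\Im u)^2/y},\qquad (U_{a,b}f)(u)=\e(\kappa(a^2\tau+2au))\,f(u+a\tau+b).
\]
These definitions give
\begin{equation}\label{eq:U}
U_{a,b}U_{a',b'}=\e(2\kappa a'b)\,U_{a+a',b+b'},\qquad
\bigl(U_{a,b}f\cdot\overline{U_{a,b}g}\cdot w\bigr)(u)=(f\bar gw)(u+a\tau+b).
\end{equation}
Let $\cM_\kappa(\tau)$ be the space of meromorphic functions $f$ on $\CC$, with at most simple poles, such that $U_{a,b}f=f$ for all $a,b\in L\ZZ$, for some positive integer $L$ depending on $f$. We call its holomorphic elements \emph{theta functions}. If $f\in\cM_\kappa(\tau)$ and $\theta$ is a theta function, then $f\bar\theta w$ is doubly periodic by \eqref{eq:U}. It is locally integrable, since the poles are simple. Denote its mean value by $\langle f,\theta\rangle$, and let
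\[
\cP_\kappa(\tau)=\{f\in\cM_\kappa(\tau)\mid \langle f,\theta\rangle=0\ \text{for all theta functions}\ \theta\}.
\]

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item[(1)] An element of $\cP_\kappa(\tau)$ is determined by its residues.
\item[(2)] The operators $U_{a,b}$, $a,b\in\QQ$, preserve $\cP_\kappa(\tau)$.
\item[(3)] $\cP_{M\kappa}(M\tau)=\cP_\kappa(\tau)=\cP_\kappa(\tau+1)$ for every positive integer $M$.
\item[(4)] The operator $(Jf)(u)=\e(-\kappa u^2/\tau)f(u/\tau)$ maps $\cP_\kappa(-1/\tau)$ onto $\cP_\kappa(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference of two elements with the same residues is a theta function orthogonal to itself. This proves (1).

In each of the other cases it suffices to see that the map in question is a bijection between the spaces $\cM$ and changes $f\bar\theta w$ by an affine substitution in $u$, since it then preserves theta functions and mean values. For (2) this follows from \eqref{eq:U}, as $U_{a,b}$ commutes with $U_{a',b'}$ for sufficiently divisible $a',b'$. In (3) the three weights coincide, and the operators attached to $(M\kappa,M\tau)$ and $(\kappa,\tau+1)$ are $U_{Ma,b}$ and $\e(\kappa a^2)U_{a,a+b}$. In (4), mark by a prime the objects attached to $-1/\tau$. Then
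\[
U_{b,-a}\,J=\e(2\kappa ab)\,J\,U'_{a,b},\qquad |\e(-\kappa u^2/\tau)|^2\,w(u)=w'(u/\tau).
\]
The first equality is a direct substitution. In the second, for $u=a\tau+b$ with $a,b\in\RR$, both sides equal $e^{-4\pi\kappa b^2y/|\tau|^2}$.
\end{proof}

\begin{theorem}\label{th:orth}
For fixed $\tau$ and $v$, the function $u\mapsto\tA(\tau,z_1,z_2)$ lies in $\cP_p(\tau)$, and it is multiplied by $\sigma$ under $u\mapsto u+1$. Its poles are the points where $z_1=-n\tau-l$, $n,l\in\ZZ$, and the residue at such a point is the value there of
\begin{equation}\label{eq:res}
\frac{i}{2\pi}\,\sigma^{n+l+nl}\,\e(pnz_2).
\end{equation}
\end{theorem}

\begin{proof}
Take $\kappa=p$. The operators $U=\sigma U_{1,0}$ and $V=\sigma U_{0,1}$ commute, because $2p\in\ZZ$. Since $\sum_nU^n\e(ru)=q^{-r^2/4p}\Theta_r(\tau,2u)$, definition \eqref{eq:tA} reads
\begin{equation}\label{eq:average}
\tA=\sum_{n\in\ZZ}U^n(g-h),\qquad g=\frac{\e(\nu z_1)}{1-\e(z_1)},\qquad h=\sum_{r\in p+\ZZ}c_r\,\e(rz_1).
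\end{equation}
Completing the square, we have
\begin{equation}\label{eq:gauss}
|\e(ru)|^2\,w(u)=e^{\pi r^2y/p}\,e^{-\pi x^2},\qquad\text{where}\quad x=\Bigl(r+2p\,\frac{\Im u}{y}\Bigr)\sqrt{\frac yp}.
\end{equation}
On the other hand $|c_r|\leq e^{-\pi r^2y/p+O(|r|)}$ for large $|r|$, since $0\leq1-E(x)\leq e^{-\pi x^2}$ for $x\geq0$. Thus the functions $|c_r\e(rz_1)|\sqrt w$ are Gaussians in $\Im u$ of a fixed width and with summable heights. It follows that the double series $\sum_nU^nh$ converges absolutely and locally uniformly to an entire function, and that $|g-h|\sqrt w$ is integrable on the cylinder $\CC/\ZZ$.

By \eqref{eq:average}, $\tA$ is fixed by $U$ and $V$, hence lies in $\cM_p(\tau)$. The pole at $z_1=-n\tau-l$ comes from the single term $U^ng$. Its residue is $\frac i{2\pi}\sigma^{n+l}\e(pn(n\tau+z_1+z_2))$, which equals \eqref{eq:res}.

Now let $\theta$ be a theta function. Averaging it over its finite orbit under $U$ and $V$ does not change $\langle\tA,\theta\rangle$, so we may assume that $U\theta=V\theta=\theta$. Then $\theta=\sum_{r\in p+\ZZ}b_r\e(ru)$ with $b_{r+2p}=\sigma q^{r+p}b_r$. Hence $|b_r|e^{\pi r^2y/2p}$ is periodic in $r$, and $\sum_r|b_r\e(ru)|\sqrt w$ is bounded by \eqref{eq:gauss}. We may therefore unfold the sum \eqref{eq:average}, using \eqref{eq:U}, and integrate term by term with respect to area:
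\[
y\,\langle\tA,\theta\rangle=\int_{\CC/\ZZ}(g-h)\,\bar\theta\,w=\sum_r\bar b_r\int_{\CC/\ZZ}(g-h)\,\overline{\e(ru)}\,w .
\]
We have $g=\sum_{r\geq\nu}\e(rz_1)$ for $\Im z_1>0$, and $g=-\sum_{r<\nu}\e(rz_1)$ for $\Im z_1<0$. So on a horizontal line the coefficient of $\e(rz_1)$ in $g-h$ is
\[
\tfrac12\bigl(\sgn(r-\nu+\tfrac12)+\sgn\Im z_1\bigr)-c_r=\tfrac12\bigl(\sgn(x-x_r)+E(x_r)\bigr),
\]
with $x$ as in \eqref{eq:gauss}. Integrating first along horizontal lines, we find that the $r$-th integral is a multiple of
\[
\int_{-\infty}^{\infty}\bigl(\sgn(x-x_r)+E(x_r)\bigr)\,e^{-\pi x^2}dx=-E(x_r)+E(x_r)=0.\qedhere
\]
\end{proof}

\section{Modular transformations of the modified admissible characters of $\widehat{s\ell}_{2|1}$ and $\widehat{osp}_{3|2}$}
\label{sec:2}

From now on $\kappa=p/M$, where $M$ is a positive integer such that
\begin{equation}\label{eq:gcd}
\gcd(M,m+1)=1\ \ \text{in type A},\qquad \gcd(M,4m+2)=1\ \ \text{in type B}.
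\end{equation}
This holds under the hypothesis of \cite{KW2}. Put $d=1$ in type A and $d=2$ in type B. Then $M$ is prime to the integers $d$ and $dp$, and $\sigma^d=1$, $\sigma^M=\sigma$. The letters $\epsilon,\epsilon'$ stand for $0$ or $\frac12$, and
\[
D_\epsilon=\{(j,k)\in(\epsilon+\ZZ)^2\mid j-k\in d\ZZ\}.
\]
Reduction of $j$ and $k$ modulo $M$ identifies $D_\epsilon/MD_0$ with $((\epsilon+\ZZ)/M\ZZ)^2$.

For $(j,k)\in D_{\epsilon'}$ the modified admissible numerator is
\begin{equation}\label{eq:Psi}
\tPsi^\epsilon_{j,k}(\tau,z_1,z_2)=\sigma^{\fl j}\,q^{\kappa jk}\,\e(\kappa(kz_1+jz_2))\,\tPhi(M\tau,z_1+j\tau+\epsilon,z_2+k\tau+\epsilon).
\end{equation}
Here we have included the sign $\sigma^{\fl j}$, which in \cite{KW2} is part of the definition of the modified character. Let $\psi^\epsilon_{j,k}$ be given by the same formula with $\tA$ in place of $\tPhi$. Since $\tA$ is multiplied by $\sigma$ under $u\mapsto u+1$, and $\sigma^{\fl j+\fl{-k}}=\sigma^{2\epsilon'}$, formula \eqref{eq:tPhi} becomes
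\begin{equation}\label{eq:two}
\tPsi^\epsilon_{j,k}(\tau,z_1,z_2)=\psi^\epsilon_{j,k}(\tau,z_1,z_2)+\chi_{\epsilon,\epsilon'}\,\psi^\epsilon_{-k,-j}(\tau,-z_2,-z_1),\qquad
\chi_{\epsilon,\epsilon'}=-\sigma^{1+2\epsilon+2\epsilon'}.
\end{equation}

For a function $F(\tau,z_1,z_2)$ let
\[
F|_S=\frac1\tau\,\e\Bigl(-\frac{\kappa z_1z_2}{\tau}\Bigr)F\Bigl(-\frac1\tau,\frac{z_1}\tau,\frac{z_2}\tau\Bigr),\qquad F|_T=F(\tau+1,z_1,z_2).
\]
We say that $F$ has \emph{symbol} $\rho:(\frac12\ZZ)^2\to\CC$ if, for all $\tau$ and $v$, it lies in $\cP_\kappa(\tau)$ as a function of $u$, has residue
\[
\frac i{2\pi}\,\rho(\alpha,\beta)\,\e(\kappa\alpha z_2)\quad\text{at}\quad z_1=-\alpha\tau-\beta\qquad(\alpha,\beta\in\tfrac12\ZZ),
\]
and has no other poles. By Lemma \ref{lem:P}(1), \emph{two functions with the same symbol are equal.}

\begin{lemma}\label{lem:symbol}
\begin{enumerate}
\item[(1)] If $F$ has symbol $\rho(\alpha,\beta)$, then $F|_S$ has symbol $\rho(-\beta,\alpha)$ and $F|_T$ has symbol $\rho(\alpha,\beta-\alpha)$.
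\item[(2)] The function $\psi^\epsilon_{j,k}$ has symbol
\[
\rho^\epsilon_{j,k}(\alpha,\beta)=
\begin{cases}
\sigma^{\fl\alpha+\fl\beta}\,\e(\kappa\beta(\alpha-j-k))&\text{if }\alpha\in j+M\ZZ,\ \beta\in\epsilon+\ZZ,\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $z_1z_2=u^2-v^2$, both functions lie in $\cP_\kappa(\tau)$ by Lemma \ref{lem:P}(3),(4). The equation $z_1=-\alpha\tau-\beta$ can be written as $z_1=-\alpha(\tau+1)-(\beta-\alpha)$, which settles the case of $T$. It can also be written as $z_1/\tau=-(-\beta)(-1/\tau)-\alpha$. The factor $1/\tau$ in $F|_S$ cancels the rescaling of the residue, and at this point $\e(-\kappa z_1z_2/\tau)\,\e(-\kappa\beta z_2/\tau)=\e(\kappa\alpha z_2)$.

(2) Let $v'=v+\frac{j-k}2\tau$ and $f(u)=\tA(M\tau,u+v',u-v')$. By Theorem \ref{th:orth} and Lemma \ref{lem:P}(3), $f\in\cP_p(M\tau)=\cP_\kappa(\tau)$. Up to a factor independent of $u$, the function $\psi^\epsilon_{j,k}$ is $U_{(j+k)/2,\,\epsilon}f$, so it lies in $\cP_\kappa(\tau)$ too. Its poles correspond to $\alpha=j+nM$, $\beta=\epsilon+l$. By \eqref{eq:res} and $pn=\kappa(\alpha-j)$, the residue is $\frac i{2\pi}$ times
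\[
\sigma^{\fl j+n+l}\,\e\bigl(\kappa(jk\tau+kz_1+jz_2)+pn(z_2+k\tau+\epsilon+l)\bigr)
=\sigma^{\fl\alpha+\fl\beta}\,\e\bigl(\kappa\alpha z_2+\kappa k(z_1+\alpha\tau)+\kappa(\alpha-j)\beta\bigr),
\]
and $z_1+\alpha\tau=-\beta$.
\end{proof}

\begin{theorem}\label{th:num}
For $(j,k)\in D_{\epsilon'}$ we have:
\begin{enumerate}
\item[(1)] $\tPsi^\epsilon_{j+aM,k+bM}=\e(p\epsilon(a+b))\,\tPsi^\epsilon_{j,k}$ if $(a,b)\in D_0$; the factor is $\pm1$.
\item[(2)] $\displaystyle\tPsi^\epsilon_{j,k}\big|_S=\frac{\sigma^{2\epsilon'}}M\sum_{(a,b)\in D_\epsilon/MD_0}\e(-\kappa(ak+bj))\,\tPsi^{\epsilon'}_{a,b}$.
\item[(3)] $\tPsi^\epsilon_{j,k}\big|_T=\sigma^{\fl j+4\epsilon\epsilon'}\,\e(\kappa jk)\,\tPsi^{|\epsilon-\epsilon'|}_{j,k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove these formulae for $\psi$ in place of $\tPsi$, by comparing symbols. Formula (1) is clear from Lemma \ref{lem:symbol}(2), as $p(a+b)\in\ZZ$. It shows that adding $M(a',b')\in MD_0$ to $(a,b)$ multiplies the summand in (2) by $\e(-p(a'\fl k+b'\fl j))=1$, so the sum is well defined.

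The symbols of both sides of (2) vanish unless $\alpha\in\epsilon+\ZZ$ and $\beta\in\epsilon'+\ZZ$. For such $\alpha,\beta$, only the classes of $(a,b)=(\alpha,\alpha+dn)$, $0\leq n<M$, contribute to the symbol of the right-hand side, which is therefore
\[
\sigma^{2\epsilon'+\fl\alpha+\fl\beta}\,\e(\kappa\alpha(-\beta-j-k))\cdot\frac1M\sum_{n=0}^{M-1}\e\Bigl(-\frac{dp\,(j+\beta)\,n}{M}\Bigr).
\]
As $dp$ is prime to $M$, the last factor is $1$ if $-\beta\in j+M\ZZ$, and $0$ otherwise. Since $2\epsilon'+\fl\beta=-\fl{-\beta}$, the result is $\rho^\epsilon_{j,k}(-\beta,\alpha)$. This proves (2).

The symbols of both sides of (3) vanish unless $\alpha=j+nM$, $n\in\ZZ$, and $\beta\in|\epsilon-\epsilon'|+\ZZ$. In that case $\fl\beta-\fl{\beta-\alpha}=\fl\alpha+4\epsilon\epsilon'$, so
\[
\frac{\rho^\epsilon_{j,k}(\alpha,\beta-\alpha)}{\rho^{|\epsilon-\epsilon'|}_{j,k}(\alpha,\beta)}
=\sigma^{\fl\alpha+4\epsilon\epsilon'}\,\e\bigl(\kappa jk-\kappa(\alpha-j)(\alpha-k)\bigr).
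\]
Here $\e(\kappa(\alpha-j)(\alpha-k))=\sigma^{n(nM+j-k)}=\sigma^n$ and $\sigma^{\fl\alpha+n}=\sigma^{\fl j}$. This proves (3).

The second term of \eqref{eq:two} obeys the same three formulae. Indeed, the substitution $(z_1,z_2)\mapsto(-z_2,-z_1)$ commutes with $|_S$ and $|_T$; the substitution $(j,k,a,b)\mapsto(-k,-j,-b,-a)$ preserves $jk$, $ak+bj$ and the sign in (1); and $\chi_{\epsilon,\epsilon'}=\chi_{\epsilon',\epsilon}$, \ $\chi_{\epsilon,\epsilon'}\sigma^{\fl{-k}}=\chi_{|\epsilon-\epsilon'|,\epsilon'}\sigma^{\fl j}$.
\end{proof}

Let $\Omega_\epsilon$ be the set of $(j,k)\in D_\epsilon$ with $0\leq k<M$, and with $0\leq j<M$ in type A, $-M\leq j<M$ in type B. It is a set of representatives of $D_\epsilon/MD_0$. The modified normalized characters of \cite[Sections 2 and 5]{KW2} are, by definition,
\[
\tch^{\,\epsilon}_{j,k}(\tau,z_1,z_2,t)=\frac{\e(\kappa t)\,\tPsi^\epsilon_{j,k}(\tau,z_1,z_2)}{\widehat R^{(\epsilon)}_{\epsilon'}(\tau,z_1,z_2,t)},\qquad(j,k)\in\Omega_{\epsilon'},
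\]
with the denominators \eqref{eq:RA} and \eqref{eq:RB}. The value $\epsilon=\frac12$ corresponds to characters, $\epsilon=0$ to supercharacters, and $\epsilon'=\frac12$ to the twisted sector. Dividing the formulae of Theorem \ref{th:num} by those of Proposition \ref{prop:den}, we arrive at the main theorem.

\begin{theorem}[Kac--Wakimoto]\label{th:main}
Let $m\in\ZZ_{\geq0}$ and $M\in\ZZ_{\geq1}$ satisfy \eqref{eq:gcd}. Then for $(j,k)\in\Omega_{\epsilon'}$, with $S$ and $T$ as in \eqref{eq:action},
\[
\tch^{\,\epsilon}_{j,k}\circ S=\frac{C_S}{M}\sum_{(a,b)\in\Omega_\epsilon}\e(-\kappa(ak+bj))\,\tch^{\,\epsilon'}_{a,b},\qquad
\tch^{\,\epsilon}_{j,k}\circ T=C_T\,\e(\kappa jk)\,\tch^{\,|\epsilon-\epsilon'|}_{j,k},
\]
where
\[
\begin{array}{llll}
\text{for }\widehat{s\ell}_{2|1}\text{ and every }s:&\kappa=\frac{m+1}M,&C_S=(-1)^{4\epsilon\epsilon'},&C_T=e^{-\pi i\epsilon'};\\[1.5ex]
\text{for }\widehat{osp}_{3|2}:&\kappa=\frac{2m+1}{2M},&C_S=i^{4\epsilon\epsilon'+2\epsilon-2\epsilon'},&C_T=(-1)^{j-\epsilon'+4\epsilon\epsilon'}e^{-3\pi i\epsilon'/2}.
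\end{array}
\]
In particular, the span of all these functions is $SL_2(\ZZ)$-invariant, and so is the span of the untwisted supercharacters ($\epsilon=\epsilon'=0$).\hfill$\Box$
\end{theorem}

\begin{remark}
The case $M=1$, $j=k=\epsilon=0$ of Theorem \ref{th:num} is the modular invariance of $\tPhi$. Also, the symbols do not involve $\nu$, so in type A the modified characters do not depend on $s$. This was proved in \cite[Corollary 1.2]{KW3}.
\end{remark}

\section{Modular transformations of the modified $N=2$ and $N=3$ characters}
\label{sec:3}

Let $M\geq2$ satisfy \eqref{eq:gcd}. The quantum Hamiltonian reduction leads in type A to the $N=2$ superconformal algebra with central charge $c=3-6\kappa$, and in type B to the $N=3$ algebra with $c=-6\kappa$. As in \cite{KW2}, the case $\epsilon=\epsilon'=0$ is excluded for $N=3$. Put
\[
\Omega^{[2]}_\epsilon=\{(j,k)\in D_\epsilon\mid j>0,\ k\geq0,\ j+k<M\},\qquad
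\Omega^{[3]}_\epsilon=\{(j,k)\in D_\epsilon\mid 0\leq k<M,\ 0<j+k<M\},
\]
and $f^\epsilon_{j,k}(\tau,z)=\tPsi^\epsilon_{j,k}(\tau,-\sigma z,\sigma z)$. The modified characters of \cite[Sections 3 and 6]{KW2} are
\[
\tch^{\,N,\epsilon}_{j,k}(\tau,z)=f^\epsilon_{j,k}(\tau,z)\big/R^{N,(\epsilon)}_{\epsilon'}(\tau,z),\qquad(j,k)\in\Omega^{[N]}_{\epsilon'},
\]
with the denominators \eqref{eq:R2} and \eqref{eq:R3}. Now $\epsilon'=\frac12$ is the Neveu--Schwarz sector and $\epsilon'=0$ is the Ramond sector. We abbreviate $\phi=\pi\kappa(a+b)(j+k)$.

\begin{lemma}\label{lem:fold}
For $(j,k)\in D_{\epsilon'}$,
\[
f^\epsilon_{j,k}\Bigl(-\frac1\tau,\frac z\tau\Bigr)=\frac{\sigma^{2\epsilon'}\tau}{M}\,\e\Bigl(-\frac{\kappa z^2}\tau\Bigr)\sum_{(a,b)\in\Omega^{[N]}_\epsilon}e^{\pi i\kappa(a-b)(j-k)}\bigl(e^{-i\phi}+\chi_{\epsilon,\epsilon'}e^{i\phi}\bigr)f^{\epsilon'}_{a,b}(\tau,z).
\]
\end{lemma}

\begin{proof}
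In Theorem \ref{th:num}(2) we have $\e(-\kappa(ak+bj))=e^{\pi i\kappa(a-b)(j-k)}e^{-i\phi}$. We group the terms by the involution $(a,b)\mapsto(-b,-a)$ of $D_\epsilon/MD_0$. It preserves $a-b$ and changes the sign of $\phi$, and \eqref{eq:two} gives $f^{\epsilon'}_{-b,-a}=\chi_{\epsilon,\epsilon'}f^{\epsilon'}_{a,b}$.

The fixed classes are those with $a+b=nM$, $n\in\ZZ$; in type B necessarily $n\equiv2\epsilon\bmod2$. For them Theorem \ref{th:num}(1) gives $f^{\epsilon'}_{-b,-a}=\sigma^{4\epsilon\epsilon'}f^{\epsilon'}_{a,b}$. Outside the excluded case $\sigma^{4\epsilon\epsilon'}=-\chi_{\epsilon,\epsilon'}$, so these terms vanish.

Each of the other orbits meets $\Omega^{[N]}_\epsilon$ exactly once. For $N=2$, take the representatives $0<a\leq M$, $0\leq b<M$, on which the involution is $(a,b)\mapsto(M-b,M-a)$. For $N=3$, take the representatives $0\leq b<M$, $-M<a+b\leq M$, and note that the involution changes the sign of $a+b$ modulo $2M$.
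\end{proof}

Lemma \ref{lem:fold} and Theorem \ref{th:num}(3), divided by the formulae of Proposition \ref{prop:den}, give the following result.

\begin{theorem}[Kac--Wakimoto]\label{th:sca}
For $N=2,3$ and $(j,k)\in\Omega^{[N]}_{\epsilon'}$,
\begin{align*}
\tch^{\,N,\epsilon}_{j,k}\Bigl(-\frac1\tau,\frac z\tau\Bigr)&=\frac2M\,e^{\frac{\pi icz^2}{3\tau}}\sum_{(a,b)\in\Omega^{[N]}_\epsilon}e^{\pi i\kappa(a-b)(j-k)}\,C_S(\phi)\;\tch^{\,N,\epsilon'}_{a,b}(\tau,z),\\
\tch^{\,N,\epsilon}_{j,k}(\tau+1,z)&=C_T\,\e(\kappa jk)\;\tch^{\,N,|\epsilon-\epsilon'|}_{j,k}(\tau,z).
\end{align*}
For $N=2$ one has $C_S(\phi)=(-i)^{(1-2\epsilon)(1-2\epsilon')}\sin\phi$ and $C_T=e^{-\pi i\epsilon'/2}$. For $N=3$ one has $C_S(\phi)=\cos\phi$ if $\epsilon=\epsilon'=\frac12$, $C_S(\phi)=(-1)^{2\epsilon'}i\sin\phi$ if $\epsilon\neq\epsilon'$, and $C_T=e^{-\pi i(j+\frac1{12}-\frac{\epsilon'}4+4\epsilon\epsilon')}$.\hfill$\Box$
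\end{theorem}

\begin{remark}\label{rem:misprints}
The coefficients in Theorem \ref{th:num} are those of Theorems 2.8 and 5.7 of \cite{KW2}. After the division by the denominators, the formulae printed in the arXiv version of \cite{KW2} differ from ours in three places.
\begin{enumerate}
\item[(a)] In Theorem 5.12(2) there, $j-\frac32\epsilon'$ should read $j-\frac52\epsilon'$, as follows also from Theorem 5.7(2) and Lemma 5.11(2) of that paper.
\item[(b)] In the $N=2$ formula, $e^{\pi icz^2/6\tau}$ should read $e^{\pi icz^2/3\tau}$.
\item[(c)] For $N=3$ and $\epsilon\neq\epsilon'$, the printed value of $C_S(\phi)$ is $-\sin\phi$. This value is obtained if the Ramond characters are multiplied by $i$.
\end{enumerate}
\end{remark}

\appendix
\section{Appendix. The denominators}

Let $\eta(\tau)=q^{1/24}\prod_{n\geq1}(1-q^n)$ and $\vartheta_{ab}(\tau,z)=\sum_{n\in\frac a2+\ZZ}q^{n^2/2}\e(n(z+\frac b2))$ for $a,b\in\{0,1\}$. We use the following classical formulae (for $\vartheta_{ab}$ in this normalization see, e.g., \cite[Section 1]{KW4}):
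\begin{gather*}
\eta(-\tfrac1\tau)=(-i\tau)^{\frac12}\eta(\tau),\qquad\eta(\tau+1)=e^{\frac{\pi i}{12}}\eta(\tau),\qquad
\eta(\tfrac{\tau+1}2)\,\eta(\tfrac\tau2)\,\eta(2\tau)=e^{\frac{\pi i}{24}}\eta(\tau)^3,\\
\vartheta_{ab}(-\tfrac1\tau,\tfrac z\tau)=(-i)^{ab}(-i\tau)^{\frac12}e^{\frac{\pi iz^2}\tau}\vartheta_{ba}(\tau,z),\\
\vartheta_{0b}(\tau+1,z)=\vartheta_{0,1-b}(\tau,z),\qquad\vartheta_{1b}(\tau+1,z)=e^{\frac{\pi i}4}\vartheta_{1b}(\tau,z).
\end{gather*}
Omit $\tau$ from the theta functions, and write $\vartheta=\vartheta_{1-2\epsilon',1-2\epsilon}$ and $\gamma=(1-2\epsilon)(1-2\epsilon')$. The denominators of \cite{KW2} are
\begin{align}
\widehat R^{(\epsilon)}_{\epsilon'}&=(-1)^{2\epsilon(1-2\epsilon')}\,i\,\e(t)\,\frac{\eta(\tau)^3\,\vartheta_{11}(2u)}{\vartheta(z_1)\,\vartheta(z_2)}&&\text{in type A},\label{eq:RA}\\
\widehat R^{(\epsilon)}_{\epsilon'}&=i^{2\epsilon-2\epsilon'-4\epsilon\epsilon'-1}\,\e(t/2)\,\frac{\eta(\tau)^3\,\vartheta_{11}(2u)\,\vartheta_{11}(v)}{\vartheta(z_1)\,\vartheta(z_2)\,\vartheta(u)}&&\text{in type B},\label{eq:RB}\\
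R^{2,(\epsilon)}_{\epsilon'}&=(-1)^\gamma\,\eta(\tau)^3/\vartheta(z),\label{eq:R2}\\
R^{3,(\epsilon)}_{\epsilon'}&=\eta_{\epsilon,\epsilon'}(\tau)\,\vartheta_{11}(z)/\vartheta(z),\label{eq:R3}
\end{align}
where
\[
\eta_{\frac12,\frac12}=\eta(\tfrac\tau2)\,\eta(2\tau),\qquad
\eta_{0,\frac12}=\frac{\eta(\tau)^3}{\eta(\frac\tau2)},\qquad
\eta_{\frac12,0}=\frac{\eta(\tau)^3}{\sqrt2\,\eta(2\tau)}.
\]
In the last two cases $S$ acts by $(\tau,z)\mapsto(-1/\tau,z/\tau)$.

\begin{proposition}\label{prop:den}
Each of the four families satisfies $R^{(\epsilon)}_{\epsilon'}\circ S=\lambda\,\tau\,R^{(\epsilon')}_\epsilon$ and $R^{(\epsilon)}_{\epsilon'}\circ T=\mu\,R^{(|\epsilon-\epsilon'|)}_{\epsilon'}$, where
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
&\text{type A}&\text{type B}&N=2&N=3\\\hline
\lambda&(-1)^{4\epsilon\epsilon'}&i^{-2\epsilon-2\epsilon'-4\epsilon\epsilon'}&-i^{1+\gamma}e^{-\pi iz^2/\tau}&-1\\
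\mu&e^{\pi i\epsilon'}&e^{3\pi i\epsilon'/2}&e^{\pi i\epsilon'/2}&e^{\pi i(1+9\epsilon')/12}
\end{array}
\]
\end{proposition}

\begin{proof}
Apply the classical formulae to each factor. Under $S$, the fractions in \eqref{eq:RA} and \eqref{eq:RB} acquire the factors $(-1)^{1+\gamma}\tau\,\e(z_1z_2/\tau)$ and $i^{1-\gamma}\tau\,\e(z_1z_2/2\tau)$. The exponentials are cancelled by the shift of $t$, and in both cases the exchange of $\epsilon$ and $\epsilon'$ in the constant contributes $(-1)^{2\epsilon+2\epsilon'}$. For $N=2$ the factor is $(-i\tau)\,i^\gamma e^{-\pi iz^2/\tau}$. For $N=3$ we have $\eta_{\epsilon,\epsilon'}(-1/\tau)=-i\tau\,\eta_{\epsilon',\epsilon}(\tau)$, and the theta quotient contributes $-i$.

Under $T$, each $\eta^3$ and each $\vartheta_{1b}$ acquires $e^{\pi i/4}$, while $\vartheta_{00}$ and $\vartheta_{01}$ are exchanged. Finally, $\eta_{\frac12,0}$ acquires $e^{\pi i/12}$, and $\eta_{\frac12,\frac12}$, $\eta_{0,\frac12}$ are exchanged with the factor $e^{5\pi i/24}$.
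\end{proof}

\end{document}
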